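\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Laplacian Flow for Closed $G_2$-Structures]{Laplacian Flow for Closed $G_2$-Structures: A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Bryant and Xu that the Laplacian flow of a closed $G_2$-structure on a compact $7$-manifold has a unique short time solution. Existence comes from one strongly parabolic equation for a $2$-form. Uniqueness comes from an $L^2$ estimate for the difference of two solutions, with no gauge fixing.
\end{abstract}
\maketitle

\section*{Introduction}
Hamilton's first construction of the Ricci flow \cite{Hamilton} relied on the Nash--Moser theorem. DeTurck \cite{De} soon reduced existence to ordinary parabolic theory, and Kotschwar \cite{Ko} later obtained uniqueness from an energy estimate. This article concerns the same two questions for the Laplacian flow of closed $G_2$-structures \cite{BryantG2},
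\begin{equation}\label{Flow}
 \partial_t\sigma=\Delta_\sigma\sigma,\qquad d\sigma=0,\qquad \sigma(0)=\sigma_0 .
\end{equation}
Here $\sigma$ is a definite $3$-form on a $7$-manifold $M$, and $\Delta_\sigma$ is the Hodge Laplacian of its metric. Throughout, $M$ is compact without boundary, and all data and solutions are smooth.

\begin{theorem}[Bryant--Xu \cite{BX}]\label{Thm}
For every closed $G_2$-structure $\sigma_0$ on $M$ there is an $\epsilon>0$ such that \eqref{Flow} has a solution on $M\times[0,\epsilon]$. Any two solutions of \eqref{Flow} on $M\times[0,T]$ are equal.
\end{theorem}

The difficulty is that, even after DeTurck's modification, the flow is parabolic only in closed directions. Bryant and Xu establish this partial parabolicity through the differential identities of $G_2$ geometry and then apply the Nash--Moser theorem. For uniqueness they also solve a parabolic equation for diffeomorphisms. Xu and Ye \cite{XY} avoid Nash--Moser, and treat data of finite regularity as well, by means of further identities and a linear parabolic theory built for closed forms. Bedulli and Vezzoni \cite{BV} start from the modified flow of \cite{BX} and fit it into Hamilton's theorem on weakly parabolic systems \cite{Hamilton}, whose proof is again by Nash--Moser. Lotay and Wei \cite{LW} prove uniqueness by Kotschwar's method, with an energy containing the differences of the $3$-forms, metrics, connections, torsions, derivatives of torsion and curvatures. Khan \cite{Khan} has recently extended existence and uniqueness to asymptotically conical manifolds.

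The proof given here quotes only the linear algebra of $G_2$ and the classical existence theorem for strongly parabolic systems, the one used in DeTurck's argument for the Ricci flow. It runs as follows. Let $\delta_\sigma$ be the codifferential and put
\[
 \tau(\sigma)=\delta_\sigma\sigma=-*_\sigma d*_\sigma\sigma ,
\]
so that $\Delta_\sigma\sigma=d\tau(\sigma)$ when $\sigma$ is closed. For existence we evolve a $2$-form $\beta$ by
\begin{equation}\label{Potential}
 \partial_t\beta=\tau(\sigma_0+d\beta)-K\,d\delta_{\sigma_0}\beta-K\,V(\beta)\ip(\sigma_0+d\beta),\qquad \beta(0)=0,
\end{equation}
where $K$ is a large constant and the vector field $V(\beta)$ depends linearly on $\beta$. A few lines of algebra show that \eqref{Potential} is strongly parabolic in all directions. When we apply $d$, the second term on the right disappears and the third becomes a Lie derivative. So $\sigma_0+d\beta$ solves \eqref{Flow} up to diffeomorphisms.

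We can afford such a crude gauge because it plays no part in uniqueness. The derivative of $\sigma\mapsto *_\sigma\sigma$ has the form $*_\sigma J_\sigma$, where $J_\sigma$ is a symmetric endomorphism of $\Lambda^3$. Uniqueness follows from the next lemma by one integration by parts.

\begin{lemma}\label{Lemma}
Let $\sigma(t)$ and $\sigma'(t)$, $0\le t\le T$, be smooth families of closed $G_2$-structures on $M$. Put $u=\sigma'-\sigma$ and $v=\tau(\sigma')-\tau(\sigma)$. There is a constant $C$, depending on the two families, such that at every point of $M\times[0,T]$
\begin{align}
 |\delta(Ju)-v|&\le C|u|,\label{Est1}\\
 |(1+J)\,dv|&\le C\,(|u|+|v|).\label{Est2}
\end{align}
Here $\delta$, $J$ and the norms are those of $\sigma(t)$.
\end{lemma}

Several ingredients are borrowed. Evolving a potential is familiar from the K\"ahler--Ricci flow \cite{Cao}, and $2$-form potentials are used in \cite{BX} and \cite{Khan} to invert the linearized flow. The Lie derivative term is DeTurck's device, which Weiss and Witt \cite{WW} adapted to another flow of $G_2$-structures. The algebraic fact behind parabolicity is the symbol form of one in Hitchin's study of the Hessian of the volume functional \cite{Hitchin}. The plan of proving uniqueness without a gauge is that of \cite{Ko,LW}. What we add is equation \eqref{Potential} and the observation that $\int_M|\sigma'-\sigma|^2$ alone suffices as an energy.

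In \S\ref{G2str} we recall the linear algebra and prove two known formulas. In \S\ref{Trick} we show that \eqref{Potential} is parabolic. Theorem \ref{Thm} is deduced in \S\ref{Proof}, and Lemma \ref{Lemma} is proved in \S\ref{ProofLemma}.

\section{Closed $G_2$-structures}\label{G2str}

\subsection{The group $G_2$}
The facts in this subsection can be found in \cite[\S2]{BryantG2}. A $3$-form $\sigma$ on a $7$-dimensional real vector space is \emph{definite} if in some basis
\[
 \sigma=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
The definite forms make up an open $GL(7,\mathbf R)$-orbit $\Lambda^3_+\subset\Lambda^3$. The stabilizer of $\sigma$ is $G_2\subset SO(7)$. Hence $\sigma$ determines, smoothly and equivariantly, a metric and an orientation for which such a basis is oriented and orthonormal. In particular $\sigma\wedge*\sigma=7\,\vol$.

There are orthogonal splittings into irreducible $G_2$-modules, labeled by dimension,
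\[
 \Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14},\qquad
 \Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}.
\]
Here $\Lambda^2_7$ consists of the forms $X\ip\sigma$, while $\Lambda^3_1=\mathbf R\sigma$ and
\begin{align}
 \Lambda^2_{14}&=\{b: b\wedge*\sigma=0\}=\{b: b\wedge\sigma=-*b\},\label{14}\\
 \Lambda^3_{27}&=\{\gamma:\gamma\wedge\sigma=0,\ \gamma\wedge*\sigma=0\}.\label{27}
\end{align}
The trace-free symmetric endomorphisms also form an irreducible module, of dimension $27$. We write $\pi_k$ for the projection onto the summand of dimension $k$, and define a symmetric endomorphism of $\Lambda^3$ by
\[
 J=J_\sigma=\tfrac43\pi_1+\pi_7-\pi_{27}.
\]

A \emph{$G_2$-structure} on $M$ is a $3$-form that is definite at each point. All of the above then applies in each tangent space.

\subsection{Variation of the dual form}
Define $\Theta:\Lambda^3_+\to\Lambda^4$ by $\Theta(\sigma)=*_\sigma\sigma$. Its derivative was computed by Joyce \cite{Joyce}; see also \cite{Hitchin}.

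\begin{proposition}\label{Variation}
$D\Theta_\sigma(u)=*Ju$ for all $u\in\Lambda^3$.
\end{proposition}

\begin{proof}
Let an endomorphism $A$ act on forms by $A\cdot\alpha=\frac{d}{ds}\big|_{s=0}(e^{sA})^*\alpha$. Since $\Theta$ is equivariant,
\[
 D\Theta_\sigma(A\cdot\sigma)=A\cdot(*\sigma).
\]
The $G_2$-map $A\mapsto A\cdot\sigma$ is onto $\Lambda^3$, because the orbit is open. By Schur's lemma it sends the scalar, the skew and the trace-free symmetric endomorphisms onto $\Lambda^3_1$, $\Lambda^3_7$ and $\Lambda^3_{27}$ respectively. The identity multiplies $k$-forms by $k$. A skew $A$ commutes with $*$. A trace-free symmetric $A$ anticommutes with $*$, as one sees in an orthonormal eigenbasis. In these three cases $A\cdot(*\sigma)$ therefore equals $*(A\cdot\sigma)$ times $\frac43$, $1$ and $-1$.
\end{proof}

\subsection{The torsion form}
The next formula is due to Bryant \cite[\S4.6]{BryantG2}. It says that $(1+J)\Delta_\sigma\sigma$ involves only first derivatives of $\sigma$, and these only through $\tau$.

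\begin{proposition}\label{Torsion}
If $\sigma$ is a closed $G_2$-structure on $M$ and $\tau=\tau(\sigma)$, then
\[
 (1+J)\,d\tau=\tfrac13|\tau|^2\sigma .
\]
\end{proposition}

\begin{proof}
Let $X$ be a vector field. Proposition \ref{Variation} and $J\sigma=\frac43\sigma$ give
\[
 \mathcal L_X(\sigma\wedge*\sigma)=\big\langle(1+J)\mathcal L_X\sigma,\sigma\big\rangle\,\vol
 =\tfrac73\big\langle d(X\ip\sigma),\sigma\big\rangle\,\vol .
\]
The left side is exact, so $\int_M\langle X\ip\sigma,\tau\rangle\,\vol=0$. As $X$ is arbitrary, $\tau$ takes values in $\Lambda^2_{14}$. By \eqref{14} and the definition of $\tau$,
\[
 \tau\wedge*\sigma=0,\qquad \tau\wedge\sigma=-*\tau=d*\sigma .
\]
Applying $d$ to both equations yields
\[
 d\tau\wedge*\sigma=-\tau\wedge d*\sigma=|\tau|^2\,\vol,\qquad d\tau\wedge\sigma=0 .
\]
By \eqref{27}, the form $d\tau-\frac17|\tau|^2\sigma$ lies in $\Lambda^3_{27}$, where $1+J$ vanishes. Since $(1+J)\sigma=\frac73\sigma$, the formula follows.
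\end{proof}

\section{DeTurck's trick for a potential}\label{Trick}
In this section the metric and the operators $*$, $\delta$, $\Delta$, $J$, $\pi_7$ are those of the fixed structure $\sigma_0$.

\subsection{The vector field $V(\beta)$}
The map $X\mapsto X\ip\sigma_0$ is an isomorphism from $TM$ to $\Lambda^2_7$. For a $2$-form $\beta$ we may thus define $V(\beta)$ by
\[
 V(\beta)\ip\sigma_0=\pi_7\Delta\beta .
\]
Let $F(\beta)$ be the right side of the evolution equation in \eqref{Potential}. It is defined when $\sigma_0+d\beta$ is definite, which is an open condition on the $1$-jet of $\beta$. In coordinates, $\tau(\sigma)=-*_\sigma d\Theta(\sigma)$ is linear in the first derivatives of $\sigma$, with coefficients smooth in $\sigma$. Hence $F$ is a quasilinear operator of second order.

\subsection{Linearization of $F$}
By Proposition \ref{Variation}, the linearization of $\tau$ at $\sigma_0$ is $u\mapsto-*d*Ju=\delta Ju$, plus a term of order zero that comes from varying the outer star. Since $V(0)=0$, the linearization of $F$ at $0$ is
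\[
 \beta\mapsto\delta Jd\beta-K(d\delta\beta+\pi_7\Delta\beta)+\text{terms of order at most one}.
\]
Its principal symbol $S(\xi)$ is obtained by replacing $\partial_i$ with $\xi_i$ in the second order part. This turns $d$ into $\xi\wedge{}$, $\delta$ into $-\xi\ip{}$, and $\Delta$ into $-|\xi|^2$, where covectors are identified with vectors. Thus $S(\xi)$ is symmetric, and for $b\in\Lambda^2$
\[
 \langle S(\xi)b,b\rangle=p(\xi,b)+Kq(\xi,b),
\]
where
\[
 p(\xi,b)=-\langle J(\xi\wedge b),\xi\wedge b\rangle,\qquad
 q(\xi,b)=|\xi\ip b|^2+|\xi|^2|\pi_7b|^2 .
\]

\subsection{Parabolicity}
It remains to choose $K$.

\begin{lemma}\label{Parabolicity}
If $K$ is large enough, then $\langle S(\xi)b,b\rangle>0$ whenever $\xi\ne0$ and $b\neq0$.
\end{lemma}

\begin{proof}
We may restrict to the compact set $|\xi|=|b|=1$. Suppose $q(\xi,b)=0$, so that $\xi\ip b=0$ and $b\in\Lambda^2_{14}$. By \eqref{14},
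\[
 \xi\wedge b\wedge*\sigma_0=0,\qquad
 \xi\wedge b\wedge\sigma_0=-\xi\wedge*b=\pm*(\xi\ip b)=0 .
\]
By \eqref{27}, $\xi\wedge b$ lies in $\Lambda^3_{27}$, where $J=-1$. Hence $p(\xi,b)=|\xi\wedge b|^2=1$.

It follows that $q$ has a positive lower bound $c$ on the compact set where $p\le0$. Since $q\geq 0$ everywhere, any $K>\max|p|/c$ will do.
\end{proof}

\section{Proof of Theorem \ref{Thm} assuming Lemma \ref{Lemma}}\label{Proof}

\subsection{Short time existence}
We use the standard local existence theorem for strongly parabolic systems. See \cite[Chapter 4]{Aubin}, or \cite[Main Theorem 1]{Baker} and \cite[Theorem 1.1]{Huang}.

\begin{theorem}\label{Standard}
Let $E$ be a Euclidean vector bundle over a compact manifold $M$ without boundary. Let $F$ be a differential operator on sections of $E$ with the local form
\[
 F(w)=a^{ij}(x,w,\partial w)\,\partial_i\partial_jw+h(x,w,\partial w),
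\]
where $a^{ij}$ and $h$ are smooth on an open set of $1$-jets containing those of the zero section. Suppose that $\langle a^{ij}(x,0,0)\xi_i\xi_j\,b,b\rangle>0$ for all $x$ and all nonzero $\xi\in T_x^*M$ and $b\in E_x$. Then for some $\epsilon>0$ the problem $\partial_tw=F(w)$, $w(0)=0$, has a smooth solution on $M\times[0,\epsilon]$.
\end{theorem}

Fix $K$ as in Lemma \ref{Parabolicity}. Theorem \ref{Standard}, with $E=\Lambda^2T^*M$, gives a solution $\beta$ of \eqref{Potential} on some interval $[0,\epsilon]$. The forms $\overline\sigma=\sigma_0+d\beta$ are closed $G_2$-structures. Put $W=KV(\beta)$. Applying $d$ to \eqref{Potential} and using Cartan's formula, we get
\[
 \partial_t\overline\sigma=d\tau(\overline\sigma)-\mathcal L_W\overline\sigma .
\]
Let $f_t$ be the flow of the time-dependent vector field $W$, with $f_0=\mathrm{id}$. It exists on $[0,\epsilon]$ because $M$ is compact. Then $\sigma=f_t^*\overline\sigma$ is a family of closed $G_2$-structures with $\sigma(0)=\sigma_0$. Since $\tau$ commutes with pullback by diffeomorphisms,
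\[
 \partial_t\sigma=f_t^*\big(\partial_t\overline\sigma+\mathcal L_W\overline\sigma\big)
 =f_t^*\,d\tau(\overline\sigma)=d\tau(\sigma)=\Delta_\sigma\sigma .
\]

\subsection{Uniqueness}
Let $\sigma$ and $\sigma'$ solve \eqref{Flow} on $M\times[0,T]$, and take $u$ and $v$ as in Lemma \ref{Lemma}. Then $\partial_tu=dv$. Using the metric and volume form of $\sigma(t)$, set
\[
 \mathcal E(t)=\int_M|u|^2 .
\]
We write $dv=(1+J)dv-Jdv$, use the symmetry of $J$, and integrate by parts. By \eqref{Est1} and \eqref{Est2},
\begin{align*}
 \int_M\langle u,dv\rangle
 &=\int_M\langle u,(1+J)dv\rangle-\int_M\langle\delta(Ju),v\rangle\\
 &\le\int_M\big(C|u|^2+2C|u||v|-|v|^2\big)\\
 &\le(C+C^2)\,\mathcal E .
\end{align*}
The time derivatives of the metric and of the volume form are bounded on $M\times[0,T]$, so they contribute at most a constant multiple of $\mathcal E$ to $d\mathcal E/dt$. Therefore $d\mathcal E/dt\le C_1\mathcal E$ for some constant $C_1$, and
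\[
 \mathcal E(t)\le e^{C_1t}\,\mathcal E(0)=0 .
\]
Hence $\sigma'=\sigma$. \qed

\section{Proof of Lemma \ref{Lemma}}\label{ProofLemma}
Primes mark the objects belonging to $\sigma'$. We write $O(w)$ for a term whose norm is at most a constant times $|w|$ at each point of $M\times[0,T]$. Both families are bounded together with their derivatives, and their values lie in a compact set of definite forms. A smooth map is Lipschitz on compact subsets of its domain. So the differences between the two metrics, Hodge stars, operators $J$ and derivatives $D\Theta$ are all $O(u)$.

\subsection{The first estimate}
Consider the Taylor remainder
\[
 R=\Theta(\sigma')-\Theta(\sigma)-D\Theta_\sigma(u).
\]
Cover $M$ by finitely many closed coordinate balls. In each of them $\Theta$ is one fixed smooth map $\Lambda^3_+\to\Lambda^4$, and the chain rule gives
\[
 \partial_iR=(D\Theta_{\sigma'}-D\Theta_\sigma)(\partial_i\sigma')-D^2\Theta_\sigma(\partial_i\sigma,u)=O(u).
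\]
Thus $dR=O(u)$. By Proposition \ref{Variation}, $*Ju=\Theta(\sigma')-\Theta(\sigma)-R$. Therefore
\begin{align*}
 \delta(Ju)&=-*d\Theta(\sigma')+*\,d\Theta(\sigma)+*\,dR\\
 &=\tau'-\tau+(*'-*)\,d\Theta(\sigma')+*\,dR\\
 &=v+O(u),
\end{align*}
which is \eqref{Est1}.

\subsection{The second estimate}
Applying Proposition \ref{Torsion} to both structures, we find
\begin{align*}
 (1+J)\,dv&=(1+J')\,d\tau'-(1+J)\,d\tau+(J-J')\,d\tau'\\
 &=\tfrac13\big(|\tau'|_{\sigma'}^2\,\sigma'-|\tau|^2\sigma\big)+O(u)\\
 &=\tfrac13\langle\tau'+\tau,v\rangle\,\sigma+O(u).
\end{align*}
Since $\tau'+\tau$ is bounded, this gives \eqref{Est2}. Lemma \ref{Lemma} is proved, and with it Theorem \ref{Thm}. \qed

\end{document}
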